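\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\FF}{\mathfrak F}
\newcommand{\OO}{\mathfrak O}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wf}{\mathfrak W}
\newcommand{\HZ}{\mathrm H_{\mathbb Z}}
\newcommand{\Hs}{\mathcal H(G,\rho)}
\newcommand{\Be}{\mathcal B}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Ta}{\mathcal T}
\newcommand{\one}{\mathbf 1_{K,v}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\operatorname{val}}

\title[A gallery proof of the inverse Satake isomorphism]{A gallery proof of the inverse Satake isomorphism in characteristic $p$}
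\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 22E50}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over a nonarchimedean local field of residue characteristic $p$, and let $\rho$ be an irreducible mod $p$ representation of a hyperspecial subgroup. Ollivier showed that certain Bernstein elements of the pro-$p$ Iwahori--Hecke ring define an isomorphism from the monoid algebra of dominant cocharacters onto the Hecke algebra of $\rho$. For a simply connected derived subgroup, she computed this map and identified it with the inverse of Herzig's Satake transform. We give a short proof of these statements, with no condition on the derived subgroup.

The proof is one induction along a minimal gallery, followed by inclusion--exclusion. It needs no equivalence of categories, no Hecke algebra of a Levi subgroup, no parabolic induction and no Lusztig--Kato formula. Herzig's isomorphism theorem for split groups is a by-product.
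\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Framework}\label{framework}
Fix a nonarchimedean local field $\FF$ of any characteristic, with integers $\OO$, uniformizer $\varpi$, normalized valuation $\val$ and residue field $\Fq$ of characteristic $p$. Representations are smooth, with coefficients in $k=\overline{\mathbb F}_q$.

Let $G$ be a split connected reductive group over $\FF$, let $T$ be a split maximal torus, and let $K$ be the maximal compact subgroup given by a hyperspecial vertex in the apartment of $T$. Thus $G=\mathbf G(\FF)$ and $K=\mathbf G(\OO)$ for a split reductive $\OO$-group scheme $\mathbf G$ with maximal torus $\mathbf T$. Choose opposite Borel subgroups $\mathbf T\mathbf U$ and $\mathbf T\mathbf U^-$. The points of a subgroup $\mathbf Q$ of $\mathbf G$ over $\FF$, $\OO$ and $\Fq$ are written $Q$, $Q^0$ and $\bar Q$. The kernel of $K\to\bar G$ is $K_1$, and the preimage $I$ of $\bar U$ in $K$ is the pro-$p$ Iwahori subgroup.

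Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, positive roots and simple roots, $\Wf$ the Weyl group, $X$ the group of cocharacters of $T$, and $X^+$ the monoid of dominant ones. For $\lambda\in X$ we put
\[
t_\lambda=\lambda(\varpi^{-1})\in T,
\]
and we write $e^\lambda$ for the corresponding element of the group algebra $k[X]$.

Let $(\rho,V)$ be a \emph{weight}, meaning an irreducible representation of $K$. It factors through $\bar G$, and $V^I$ is a line $kv$. The stabilizer of this line in $\bar G$ is a standard parabolic subgroup, whose type we call $J\subset\Pi$. We write $\mu\preceq_J\lambda$ if $\lambda-\mu\in\sum_{\alpha\in J}\Z_{\geq0}\,\alpha^\vee$.

The compact induction $\ind_K^G\rho$ consists of the compactly supported functions $\phi:G\to V$ with $\phi(\kappa g)=\kappa\phi(g)$ for $\kappa\in K$. Under right translation it is generated by the function $\one$ with support $K$ and value $v$ at $1$. Its endomorphism algebra is the \emph{spherical Hecke algebra} $\Hs$ of compactly supported $f:G\to\operatorname{End}_k(V)$ with $f(\kappa g\kappa')=\kappa f(g)\kappa'$ for $\kappa,\kappa'\in K$. Both the action and the product are given by convolution:
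\[
(f*\phi)(g)=\sum_{h\in G/K}f(gh)\,\phi(h^{-1}).
\]
In particular $(f*\one)(g)=f(g)v$, and this function determines $f$. There is a basis $(f_\mu)_{\mu\in X^+}$ of $\Hs$ in which $f_\mu$ has support $Kt_\mu K$ and $f_\mu(t_\mu)v=v$ (Lemma \ref{basis}). Herzig's Satake transform \cite{Her1} is the map $\Sa:\Hs\to k[X]$ defined by
\begin{equation}\label{satake}
\Sa(f)=\sum_{\nu\in X}a_\nu(f)\,e^\nu,\qquad a_\nu(f)\,v=\sum_{u\in U/U^0}f(t_\nu u)\,v .
\end{equation}
Herzig proved that $\Sa$ is an algebra isomorphism onto $k[X^+]$. We will use only its definition.

\subsection{Results}

\subsubsection{}
Ollivier \cite{Ol} attaches to $J$ a family of Bernstein elements $\Be(\lambda)$ in the Hecke ring of $I$; they are recalled in \S\ref{bernstein}. This ring acts on the right on $(\ind_K^G\rho)^I$. For $\lambda\in X^+$ set
\begin{equation}\label{defT}
\Ta_\lambda=\sum_{\mu\in X^+,\ \mu\preceq_J\lambda}f_\mu .
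\end{equation}
We prove in Theorem \ref{iso} that $\Ta_\lambda$ is the unique endomorphism of $\ind_K^G\rho$ satisfying
\begin{equation}\label{key}
\Ta_\lambda*\one=\one\,\Be(\lambda),
\end{equation}
and that
\begin{equation}\label{mapT}
\Ta:k[X^+]\longrightarrow\Hs,\qquad e^\lambda\longmapsto\Ta_\lambda
\end{equation}
is an isomorphism of $k$-algebras. We prove in Theorem \ref{inverse} that its inverse is $\Sa$. These statements contain Theorems 4.11 and 5.5 of \cite{Ol}. In that paper \eqref{key} is the definition of $\Ta_\lambda$, while formula \eqref{defT} and the comparison with $\Sa$ are proved when the derived subgroup is simply connected.

The method is to compute first. The element $\Be(\lambda)$ is a product with one factor for each step of a minimal gallery. Applying the factors to $\one$ one at a time gives a sum over a Bruhat interval (Proposition \ref{interval}), in which we recognize the left side of \eqref{key}. There is therefore no need to show beforehand that $\Be(\lambda)$ induces an endomorphism. The map $\Ta$ is multiplicative because $\Be$ is, and bijective because \eqref{defT} is unitriangular.

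The comparison with $\Sa$ then takes a few lines. For $z\in X^+$ far from the walls, inclusion--exclusion in \eqref{defT} gives $f_z=\Ta\big(e^z\prod_{\alpha\in J}(1-e^{-\alpha^\vee})\big)$, and hence
\[
\Ta_\lambda*f_z=f_{\lambda+z}.
\]
On the other hand, $a_\nu(f)$ is the coefficient of $f_{\nu+z}$ in $f*f_z$ for suitably large $z$ (Lemma \ref{limit}). So $\Sa(\Ta_\lambda)=e^\lambda$.

Beyond the basic structure theory of split reductive groups and of Coxeter groups, we quote three classical results, stated below as Facts \ref{bruhat}--\ref{smith}. They describe the Bruhat order on double cosets in an affine Weyl group, the relations in the Hecke ring of $I$, and the unipotent invariants of an irreducible representation of the finite group $\bar G$.

\subsubsection{}
In \cite{Ol}, the isomorphism is constructed from Cabanes' equivalence between finite Hecke modules and a category of representations of $K$, together with commutation rules for $\Be(\lambda)$. Formula \eqref{defT} is obtained by passing to the Hecke ring of a Levi subgroup and twisting by a character of that subgroup. The identity $\Sa(\Ta_\lambda)=e^\lambda$ is then quoted from \cite[Proposition 5.1]{Her2}, which rests on the Lusztig--Kato formula.

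Abe, Herzig and Vign\'eras \cite{AHV} later inverted the Satake transform for all connected reductive groups and all pairs of weights. In particular, it is already known that the condition on the derived subgroup can be dropped. Their proof embeds $\ind_K^G\rho$ in a universal principal series, builds on the calculations of \cite[\S IV]{AHHV}, and also goes through the Hecke ring of a Levi subgroup. For the trivial weight there are geometric proofs, by Cass--P\'epin \cite{CP} and Cass--Xu \cite{CX}, using $\mathbb F_p$-sheaves on affine flag varieties.

Several of our steps come from earlier work, although we prove them here. Lemma \ref{basis}(i) is Step 1 in the proof of \cite[Theorem 1.2]{Her1}, a variant of Lemma \ref{vanish} occurs in \cite[\S2]{Her2}, and Lemma \ref{vectors}(i) is in the proof of \cite[Lemma 3.6]{Ol}. Lemma \ref{walk} is a case of the alcove walk formula of Ram and G\"ortz \cite{Ram,Go}; see \cite{Vig2} for the pro-$p$ version. For a simply connected derived subgroup, the formula of Proposition \ref{interval} is \cite[Proposition 5.4]{Ol}, and half of our induction is modelled on \cite[Lemma 5.1]{Ol}. The principle behind Lemma \ref{limit}, that constant terms are stable structure constants, is known for complex Hecke algebras; see \cite{HKM}. What we add is the direct verification of \eqref{key} inside $\ind_K^G\rho$, and the observation that multiplicativity and \eqref{defT} already force $\Ta$ to invert $\Sa$.

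\begin{rem}
In the notation of \cite[\S3.4]{Ol}, our $J$ is the type $\Pi_\chi$ of the stabilizer of $V^I$, and our $\Be(\lambda)$ is $\Be^+_{F_\chi}(\lambda(\varpi^{-1}))$. (For the recipe in \cite[\S3.1.3]{Ol} to give this type, its condition $s_\alpha\bar\chi=\bar\chi$ should be read as $\bar\chi\circ\alpha^\vee=1$.) The source of the isomorphism in \cite[Theorem 4.11]{Ol} is identified with $k[X^+]$ by $1\otimes t_\lambda\mapsto e^\lambda$.
\end{rem}

\section{Alcoves and the pro-$p$ Iwahori--Hecke ring}

\subsection{Alcoves attached to $G$}
Let $N$ be the normalizer of $T$ in $G$. The group $W=N/T^0=X\rtimes\Wf$ acts on $X\otimes\mathbb R$, with $t_\lambda$ acting as the translation by $\lambda$. The \emph{walls} are the hyperplanes $\alpha=m$ with $\alpha\in\Phi$ and $m\in\Z$. The \emph{alcoves} are the components of their complement, and $C$ is the alcove on which $0<\alpha<1$ for all $\alpha\in\Phi^+$. For $x$ in $N$ or $W$, the length $\ell(x)$ is the number of walls separating $C$ from $xC$. In particular $\ell(t_\lambda)=\sum_{\alpha\in\Phi^+}|\langle\lambda,\alpha\rangle|$, which is additive in $\lambda$ on each closed Weyl chamber.

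Call $x$ \emph{dominant} if all positive roots are positive on $xC$. In that case $\mu=x(0)$ lies in $X^+$, and $x\in t_\mu\Wf$. The dominant elements of $W$ are the shortest representatives of the cosets in $\Wf\backslash W$. The Bruhat and Cartan decompositions \cite[\S3.3]{Tits} give
\begin{equation}\label{decomp}
G=\coprod_{x\in W\text{ dominant}}KxI=\coprod_{\mu\in X^+}Kt_\mu K .
\end{equation}

For $\alpha\in\Phi$ let $\varphi_\alpha:\mathrm{SL}_2\to\mathbf G$ be a root homomorphism over $\OO$, and put
\[
u_\alpha(a)=\varphi_\alpha\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
n_\alpha(a)=\varphi_\alpha\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}.
\]
The element $n_\alpha(a)$ acts as the reflection in the wall $\alpha=-\val(a)$. We call it \emph{simple} if this is a wall of $C$. If $g\in N$ sends the root $\gamma$ to $\alpha$, then it conjugates $\gamma^\vee(b)$ to $\alpha^\vee(b)$, and $n_\gamma(a)$ to some $n_\alpha(a')$.

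\subsection{Alcoves attached to $J$}
Let $\Phi_J$ be the root system with basis $J$. Let $\Wf_J$ be its Weyl group, with longest element $w^\circ$. This group preserves both $\Phi_J$ and $\Phi^+\setminus\Phi_J$. The walls $\alpha=m$ with $\alpha\in\Phi_J$ are called \emph{$J$-walls}, and $C_J$ is the component of their complement that contains $C$.

The group $W_J=X\rtimes\Wf_J$ is the semidirect product of a Coxeter group, whose simple reflections are the reflections in the walls of $C_J$, by the stabilizer of $C_J$. Let $\leq_J$ be its Bruhat order. Thus, for $w,w'$ in the Coxeter group and $\omega,\omega'$ in the stabilizer, $w\omega\leq_Jw'\omega'$ means $w\leq_Jw'$ and $\omega=\omega'$. If $s$ is a simple reflection of $W_J$ and $y<_Jys$, the lifting property \cite[Proposition 2.2.7]{BB} gives
\begin{equation}\label{lifting}
\{w: w\leq_Jys\}=\coprod_{w\leq_Jy,\ \ w<_Jws}\{w,ws\}.
\end{equation}
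We also need the usual comparison of the Bruhat and dominance orders (\cite{Lu}; see also \cite[\S7.8]{HKP}, \cite[\S4]{St}).

\begin{fact}\label{bruhat}
Let $\lambda,\mu\in X$ be dominant for $\Phi_J$, and let $w\in\Wf_Jt_\mu\Wf_J$. Then $w\leq_Jw^\circ t_\lambda$ if and only if $\mu\preceq_J\lambda$.
\end{fact}

A dominant element $w$ of $W_J$ is the least element of $\Wf_Jw$, and passing to least elements of cosets preserves the order \cite[Proposition 2.5.1]{BB}. Therefore, for $\lambda\in X^+$ and for dominant $w\in t_\mu\Wf_J$,
\begin{equation}\label{order}
w\leq_Jt_\lambda\iff w\leq_Jw^\circ t_\lambda\iff\mu\preceq_J\lambda .
\end{equation}

\subsection{The Hecke ring}
Let $\HZ$ be the convolution ring of finitely supported functions $I\backslash G/I\to\Z$, and let $\tau_x$ be the characteristic function of $IxI$. For a simple element $n=n_\gamma(a)$ put
\[
\tau_n^*=\tau_n-\sum_{b\in\Fq^\times}\tau_{\gamma^\vee(b)},
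\]
where $\Fq^\times\subset\OO^\times$ by Teichm\"uller lifting. The braid and quadratic relations of Vign\'eras (\cite[Theorem 1]{Vig1}, \cite{Vig2}) can be written as follows.

\begin{fact}\label{relations}
If $x,y\in N$ and $\ell(xy)=\ell(x)+\ell(y)$, then $\tau_x\tau_y=\tau_{xy}$. If $n$ is simple, then $\tau_n^*\tau_{n^{-1}}=\tau_{n^{-1}}\tau_n^*=q$.
\end{fact}

It follows that every $\tau_x$ is invertible in $\HZ[q^{-1}]$, and that
\begin{equation}\label{down}
\tau_n^*\tau_x=q\,\tau_{nx}\ \text{ if }\ell(nx)<\ell(x),\qquad
\tau_x\tau_n^*=q\,\tau_{xn}\ \text{ if }\ell(xn)<\ell(x).
\end{equation}

\subsection{Conjugation by a dominant cocharacter}
For $\mu\in X^+$ let $\mathbf L_\mu$ be the centralizer of $\mu$. Let $\mathbf U_\mu$ and $\mathbf U^-_\mu$ be generated by the root subgroups with $\langle\mu,\alpha\rangle>0$ and $\langle\mu,\alpha\rangle<0$ respectively. Then $t_\mu$ centralizes $L_\mu$, and
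\begin{equation}\label{contract}
t_\mu^{-1}U_\mu^0t_\mu\subset K_1,\qquad t_\mu(U_\mu^-)^0t_\mu^{-1}\subset K_1 .
\end{equation}

\begin{lemma}\label{cell}
Let $\mu\in X^+$ and let $\Omega\subset G$ be compact. For all large $m$, every $\kappa\in K$ with $t_{m\mu}\kappa t_{m\mu}^{-1}\in\Omega$ lies in $U_\mu^0L_\mu^0(U_\mu^-)^0$. Moreover
\[
K_\mu:=K\cap t_\mu^{-1}Kt_\mu=(t_\mu^{-1}U_\mu^0t_\mu)\,L_\mu^0\,(U_\mu^-)^0 .
\]
\end{lemma}

\begin{proof}
Take a closed embedding $\mathbf G\subset\mathrm{GL}_d$ over $\OO$ in which $\mu(c)=\operatorname{diag}(c^{a_1},\dots,c^{a_d})$. The entries of $t_{m\mu}\kappa t_{m\mu}^{-1}$ are $\varpi^{-m(a_i-a_j)}\kappa_{ij}$. Suppose that $m\geq1$ and that all entries of elements of $\Omega$ have valuation $>-m$. Then the reduction $\bar\kappa$ has $\bar\kappa_{ij}=0$ whenever $a_i>a_j$. So $\mu(c)^{-1}\bar\kappa\mu(c)$ has a limit as $c\to0$, which means that $\bar\kappa\in\bar L_\mu\bar U_\mu^-$. The first assertion follows because $\mathbf U_\mu\times\mathbf L_\mu\times\mathbf U_\mu^-\to\mathbf G$ is an open immersion and $\OO$ is local. For $\Omega=K$ we may take $m=1$, and \eqref{contract} then gives the second assertion.
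\end{proof}

\section{Spherical and pro-$p$ Hecke operators attached to a weight}

\subsection{The line $V^I$}
The following result on representations of $\bar G$ goes back to Curtis for the Borel subgroup and to Smith \cite{Sm} and Cabanes \cite{Ca} in general; see \cite[Lemma 2.5]{Her1}.

\begin{fact}\label{smith}
The space $V^{\bar U}$ is a line. For $\mu\in X^+$, the representation $V^{\bar U_\mu}$ of $\bar L_\mu$ is irreducible and maps isomorphically onto the coinvariants $V_{\bar U_\mu^-}$.
\end{fact}

Let $\pi_\mu:V\to V_{\bar U^-_\mu}\cong V^{\bar U_\mu}\subset V$ be the resulting projection. For regular $\mu$ it is a projection $\pi:V\to kv$ that does not depend on $\mu$. We have $\pi\pi_\mu=\pi$ for all $\mu$, since $\ker\pi_\mu\subset\ker\pi$.

For $\alpha\in\Phi_J$, the $p$-groups $\bar U_{\pm\alpha}$ stabilize the line $kv$ and therefore fix $v$. Hence $\varphi_\alpha(\mathrm{SL}_2(\OO))$ fixes $v$. It follows that the group
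\[
\Gamma=\{t_\mu n:\ \mu\in X,\ n\in N\cap K,\ nv=v\}\subset N
\]
contains $n_\alpha(a)$ and $\alpha^\vee(a)$ for all $\alpha\in\Phi_J$ and $a\in\FF^\times$. Its image in $W$ is $W_J$.

\begin{lemma}\label{vanish}
If the image $w\in\Wf$ of an element $n\in N\cap K$ is not in $\Wf_J$, then $\pi(nv)=0$.
\end{lemma}

\begin{proof}
Since $\Wf_J$ preserves $kv$, we may assume that $w$ is shortest in $w\Wf_J$. As $w\neq1$, there is $\alpha\in\Pi\setminus J$ with $w\alpha<0$. Put $s=n_\alpha(1)$, and let $V'$ be the span of the vectors $uv-v$ with $u\in\bar U_{-\alpha}$. It is nonzero because $\alpha\notin J$, and it is stable under $\bar U_{-\alpha}$. It is fixed pointwise by $U'=\prod_{\beta\in\Phi^+\setminus\{\alpha\}}\bar U_\beta$, because $\bar U_{-\alpha}$ normalizes $U'$. So the $p$-group $\bar U_{-\alpha}U'=s\bar Us^{-1}$ has a nonzero fixed vector in $V'$, which means that $sv\in V'$. Now $ns^{-1}$ conjugates $\bar U_{-\alpha}$ to $\bar U_{w\alpha}\subset\bar U^-$. Hence $\pi$ kills $ns^{-1}V'$, which contains $nv$.
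\end{proof}

\subsection{Invariant vectors in the compact induction}
The ring $\HZ$ acts on the right on $(\ind_K^G\rho)^I$ by
\[
(\phi\,\tau_x)(g)=\sum_{y\in I\backslash IxI}\phi(gy^{-1}).
\]
This action commutes with that of $\Hs$. For $x\in N$ we put
\[
[x]=\one\,\tau_x .
\]
If $t\in\Gamma\cap T^0$, then $\one\tau_t=\one$, and so $[tx]=[x]$. For $w\in W_J$ and $g\in N$ we may therefore \emph{define $[wg]$ by lifting $w$ to $\Gamma$}.

\begin{lemma}\label{vectors}
Let $x\in N$.
\begin{itemize}
\item[(i)] If $x$ is dominant, then $[x]$ has support $KxI$ and value $v$ at $x$. Moreover $\phi(x)\in kv$ for every $\phi\in(\ind_K^G\rho)^I$.
\item[(ii)] If some $\alpha\in J$ is negative on $xC$, then $[x]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Iwahori factorization, $xIx^{-1}$ is the product of a subgroup of $U^-$, the group $T\cap K_1$, and a subgroup of $U$. The two outer factors are generated by the $u_\alpha(a)$ with $\alpha+\val(a)>0$ on $xC$. For dominant $x$ this gives $U^0\subset xIx^{-1}\subset K_1U$. The first inclusion shows that $U^0$ fixes $\phi(x)$. The second shows that $K\cap xIx^{-1}\subset I$, so only the coset $Ix$ contributes to $[x](x)=\sum_y\one(xy^{-1})$. The support of $[x]$ clearly lies in $KxI$.

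(ii) Put $n=n_\alpha(1)$. Then $\tau_x=\tau_n\tau_{n^{-1}x}$. The $q$ cosets in $I\backslash InI$ have representatives $nu_\alpha(a)$ with $a\in\OO$, and these fix $v$. So $\one\tau_n=q\,\one=0$.
\end{proof}

\subsection{The basis of the spherical Hecke algebra}

\begin{lemma}\label{basis}
Let $\mu\in X^+$.
\begin{itemize}
\item[(i)] The elements of $\Hs$ supported on $Kt_\mu K$ form a line, spanned by a function $f_\mu$ with $f_\mu(t_\mu)=\pi_\mu$.
\item[(ii)] We have $f_\mu*\one=\sum_w[w]$, where $w$ runs over the dominant elements of $t_\mu\Wf_J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Evaluation at $t_\mu$ identifies these elements with the $A\in\operatorname{End}_k(V)$ such that $(t_\mu\kappa t_\mu^{-1})A=A\kappa$ for all $\kappa\in K_\mu$. Let $\kappa$ run through the three factors of $K_\mu$ in Lemma \ref{cell}, and use \eqref{contract}. The conditions say, in order, that $A$ has image in $V^{\bar U_\mu}$, commutes with $\bar L_\mu$, and factors through $V_{\bar U_\mu^-}$. By Fact \ref{smith} and Schur's lemma, the solutions are the multiples of $\pi_\mu$.

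(ii) By \eqref{decomp} it suffices to compare the two sides at the dominant elements $t_\mu n$ with $n\in N\cap K$. There the left side has value $\pi_\mu(nv)$. This vector lies in $kv$ by Lemma \ref{vectors}(i), so it equals $\pi\pi_\mu(nv)=\pi(nv)$. If $n$ does not lie over $\Wf_J$, it is zero by Lemma \ref{vanish}. Otherwise we may choose $n$ in $\Gamma$, and the value is $v$. By Lemma \ref{vectors}(i), the right side has the same values.
\end{proof}

\section{Bernstein elements and the isomorphism $\Ta$}

\subsection{Factorization along a gallery}\label{bernstein}
Consider the closed Weyl chamber
\[
\mathscr C=w^\circ X^+=\{\mu\in X:\ \langle\mu,\alpha\rangle\leq0\text{ on }\Phi^+\cap\Phi_J,\ \ \langle\mu,\alpha\rangle\geq0\text{ on }\Phi^+\setminus\Phi_J\}.
\]
Length is additive on $\mathscr C$. So the map $\mu\mapsto q^{-\ell(t_\mu)/2}\tau_{t_\mu}$ on $\mathscr C$ extends uniquely to a homomorphism $\Theta$ from $X$ to the units of $\HZ\otimes\Z[q^{\pm1/2}]$. The Bernstein elements of \cite[\S4.1]{Ol} are
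\[
\Be(\lambda)=q^{\ell(t_\lambda)/2}\,\Theta(\lambda).
\]
Length is also additive on $X^+$, so
\begin{equation}\label{mult}
\Be(\lambda+\lambda')=\Be(\lambda)\Be(\lambda')\qquad(\lambda,\lambda'\in X^+).
\end{equation}

Fix $\lambda\in X^+$. Write $t_\lambda=n_1\cdots n_r\,\omega$ in $N$, where $r=\ell(t_\lambda)$, the $n_i$ are simple, and $\ell(\omega)=0$. Put $x_i=n_1\cdots n_i$. The alcoves $x_iC$ form a minimal gallery from $C$ to $C+\lambda$. Its $i$th step, from $x_{i-1}C$ to $x_iC$, crosses a wall
\[
\alpha_i=m_i,\qquad\alpha_i\in\Phi^+,\quad1\leq m_i\leq\langle\lambda,\alpha_i\rangle,
\]
in the direction of increasing $\alpha_i$. Call it a \emph{$J$-step} if $\alpha_i\in\Phi_J$. Set $\sigma_i=\tau_{n_i}^*$ for a $J$-step, and $\sigma_i=\tau_{n_i}$ otherwise.

\begin{lemma}\label{walk}
We have $\Be(\lambda)=\sigma_1\cdots\sigma_r\,\tau_\omega$. In particular $\Be(\lambda)\in\HZ$.
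\end{lemma}

\begin{proof}
Choose $\mu\in X$ orthogonal to $\Phi_J$ with $\langle\mu,\alpha\rangle\geq\langle\lambda,\alpha\rangle$ for all $\alpha\in\Phi^+\setminus\Phi_J$. Then $\mu$ and $\mu-\lambda$ lie in $\mathscr C$. Put $y_i=x_i^{-1}t_\mu$, so that $y_0=t_\mu$, $y_{i-1}=n_iy_i$ and $y_r=\omega t_{\mu-\lambda}$.

The length of $y_i$ counts the walls between $x_iC$ and $C+\mu$. The $J$-steps move away from $C+\mu$, and the other steps move towards it. By \eqref{down} and Fact \ref{relations}, the product $\sigma_i\tau_{y_i}$ is therefore $q\tau_{y_{i-1}}$ for a $J$-step and $\tau_{y_{i-1}}$ otherwise. If there are $j$ steps of the first kind, we get
\[
\sigma_1\cdots\sigma_r\,\tau_\omega\,\tau_{t_{\mu-\lambda}}=q^j\,\tau_{t_\mu},\qquad\ell(t_{\mu-\lambda})-\ell(t_\mu)=2j-r .
\]
Hence $\sigma_1\cdots\sigma_r\tau_\omega=q^{r/2}\,\Theta(\mu)\Theta(\mu-\lambda)^{-1}=\Be(\lambda)$.
\end{proof}

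\subsection{Action on the generator}

\begin{pro}\label{interval}
For $\lambda\in X^+$ we have $\one\,\Be(\lambda)=\sum_w[w]$, where $w$ runs over the dominant elements of $W_J$ with $w\leq_Jt_\lambda$.
\end{pro}

\begin{proof}
Let $g_i$ be the product $n_1\cdots n_i$ with the letters of the $J$-steps left out, and put $w_i=x_ig_i^{-1}$. Let $R$ be the region of $X\otimes\mathbb R$ on which all roots of $\Phi^+\setminus\Phi_J$ are positive. We prove by induction on $i$ that
\begin{itemize}
\item[(a)] $w_i\in\Gamma$ and $g_iC\subset C_J$;
\item[(b)] $wg_iC\subset R$ for all $w\in W_J$ with $w\leq_Jw_i$;
\item[(c)] $\one\,\sigma_1\cdots\sigma_i=\sum_{w\leq_Jw_i}[wg_i]$.
\end{itemize}
This is clear for $i=0$. Assume it for $i-1$, and write $g=g_{i-1}$ and $n=n_i$. For any $w\in W_J$, the step from $wgC$ to $wgnC$ is the image of the $i$th step of the gallery under $ww_{i-1}^{-1}\in W_J$.

\medskip
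\emph{Suppose that the $i$th step is not a $J$-step.} Then $g_i=gn$ and $w_i=w_{i-1}$. The step from $wgC$ to $wgnC$ crosses a wall $\beta=m$ with $\beta\in\Phi^+\setminus\Phi_J$, in the direction of increasing $\beta$. Taking $w=1$ gives (a). If $w\leq_Jw_i$, this step starts in $R$, so $m\geq1$. It therefore ends in $R$, which is (b). It also moves away from $C$, so $[wg]\tau_n=[wgn]$, which gives (c).

\medskip
\emph{Suppose that it is a $J$-step.} Then $g_i=g$ and $w_i=w_{i-1}s$ with $s=gng^{-1}$. The wall $H$ between $gC$ and $gnC$ is a $J$-wall. As $gC\subset C_J$, it is a wall of $C_J$. So $s$ has the form $n_\alpha(a)$ with $\alpha\in\Phi_J$, and it lifts a simple reflection of $W_J$. In particular $s\in\Gamma$, which gives (a).

For $w\in W_J$, the conditions $w<_Jws$ and $\ell(wg)<\ell(wgn)$ are equivalent: both say that $C$ and $wgC\subset wC_J$ lie on the same side of $wH$. In particular $w_{i-1}<_Jw_i$. We claim that
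\[
[wg]\,\tau_n^*=\begin{cases}[wg]+[wsg]&\text{if }w<_Jws,\\0&\text{if }ws<_Jw.\end{cases}
\]
The second case is \eqref{down}, since $q=0$ in $k$. In the first case $[wg]\tau_n=[wsg]$, and therefore
\[
[wg]\,\tau_n^*=[wsg]-\sum_{b\in\Fq^\times}[w\alpha^\vee(b)g]=[wsg]-(q-1)[wg]=[wsg]+[wg],
\]
because $\alpha^\vee(b)\in\Gamma\cap T^0$. Now (c) follows from \eqref{lifting} with $y=w_{i-1}$. So does (b), since one cannot leave $R$ by crossing only a $J$-wall. This completes the induction.

\medskip
The element $g_r\omega=w_r^{-1}t_\lambda$ lies in $\Gamma$ and maps $C$ into $C_J$, so it stabilizes $C_J$. Right multiplication by it therefore carries $\{w\leq_Jw_r\}$ onto $\{w\leq_Jt_\lambda\}$. By (c) and Lemma \ref{walk},
\[
\one\,\Be(\lambda)=\sum_{w\leq_Jt_\lambda}[w].
\]
By (b), every $w$ in this sum has $wC\subset R$. If such a $w$ is not dominant, then some $\alpha\in J$ is negative on $wC$, and $[w]=0$ by Lemma \ref{vectors}(ii).
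\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{iso}
For each $\lambda\in X^+$ there is a unique $G$-endomorphism of $\ind_K^G\rho$ that sends $\one$ to $\one\,\Be(\lambda)$. It is
\[
\Ta_\lambda=\sum_{\mu\in X^+,\ \mu\preceq_J\lambda}f_\mu .
\]
The linear map $\Ta:k[X^+]\to\Hs$ given by $e^\lambda\mapsto\Ta_\lambda$ is an isomorphism of $k$-algebras.
\end{theorem}

\begin{proof}
Group the terms of Proposition \ref{interval} according to $\mu=w(0)\in X^+$. By \eqref{order} and Lemma \ref{basis}(ii), their sum is $\Ta_\lambda*\one$. This proves \eqref{key}, and uniqueness holds because $\one$ generates $\ind_K^G\rho$.

The two Hecke actions commute, so \eqref{key} and \eqref{mult} give
\[
\Ta_\lambda*\Ta_{\lambda'}*\one=(\Ta_\lambda*\one)\,\Be(\lambda')=\one\,\Be(\lambda)\Be(\lambda')=\Ta_{\lambda+\lambda'}*\one .
\]
As $\Ta_0=f_0$ is the unit, $\Ta$ is a morphism of algebras. Each $\lambda\in X^+$ has finitely many predecessors in $X^+$ for $\preceq_J$, and the $\Ta_\lambda$ are unitriangular in the basis $(f_\mu)$. So they form a basis of $\Hs$.
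\end{proof}

\section{Comparison with the mod $p$ Satake transform}

\subsection{The Satake transform as a stable product}
Fix a regular dominant cocharacter $\delta$, for instance the sum of the positive coroots.

\begin{lemma}\label{limit}
Let $f\in\Hs$ and $\nu\in X$. If $z=m\delta$ with $m$ large enough, then
\[
(f*f_z)(t_{\nu+z})\,v=a_\nu(f)\,v .
\]
\end{lemma}

\begin{proof}
The cosets in $Kt_z^{-1}K/K$ are the $\kappa t_z^{-1}K$ with $\kappa\in K/K_z$. Hence
\[
(f*f_z)(t_{\nu+z})\,v=\sum_{\kappa\in K/K_z}f(t_\nu\,t_z\kappa t_z^{-1})\,\pi(\kappa^{-1}v).
\]
Apply Lemma \ref{cell} to $\delta$ and $\Omega=t_\nu^{-1}\operatorname{supp}(f)$. As $T^0(U^-)^0\subset K_z$, for large $m$ only cosets with a representative $\kappa\in U^0$ contribute. These cosets are indexed by $U^0/t_z^{-1}U^0t_z$, and $\pi(\kappa^{-1}v)=v$ for $\kappa\in U^0$. Putting $u=t_z\kappa t_z^{-1}$, the sum becomes
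\[
\sum_{u\in t_zU^0t_z^{-1}/U^0}f(t_\nu u)\,v .
\]
The groups $t_zU^0t_z^{-1}$ increase with $m$ and exhaust $U$. So for large $m$ this sum contains all the nonzero terms of the finite sum \eqref{satake}.
\end{proof}

\subsection{Inverting the Satake transform}

\begin{theorem}\label{inverse}
We have $\Sa(\Ta_\lambda)=e^\lambda$ for all $\lambda\in X^+$. Consequently $\Sa$ is an isomorphism of $k$-algebras from $\Hs$ onto $k[X^+]$, and $\Ta$ is its inverse.
\end{theorem}

\begin{proof}
For $S\subset J$ put $\alpha_S^\vee=\sum_{\alpha\in S}\alpha^\vee$. Suppose that $z\in X$ and that all the $z-\alpha_S^\vee$ are dominant. Then
\begin{equation}\label{moebius}
\sum_{S\subset J}(-1)^{|S|}\,\Ta_{z-\alpha_S^\vee}=f_z .
\end{equation}
Indeed, $f_\mu$ can occur on the left only if $z-\mu=\sum_{\alpha\in J}c_\alpha\alpha^\vee$ with integers $c_\alpha\geq0$. Its coefficient is then the sum of $(-1)^{|S|}$ over the subsets $S$ of $\{\alpha:c_\alpha>0\}$. This is $1$ for $\mu=z$ and $0$ otherwise.

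Let $\lambda\in X^+$. Identity \eqref{moebius} also holds for $\lambda+z$, and $\Ta$ is multiplicative. Hence $\Ta_\lambda*f_z=f_{\lambda+z}$.

Given $\nu\in X$, take $z=m\delta$ with $m$ so large that this identity holds, Lemma \ref{limit} applies to $\Ta_\lambda$ and $\nu$, and $\nu+z$ is dominant. By the Cartan decomposition,
\[
a_\nu(\Ta_\lambda)\,v=f_{\lambda+z}(t_{\nu+z})\,v=\begin{cases}v&\text{if }\nu=\lambda,\\0&\text{otherwise.}\end{cases}
\]
Thus $\Sa(\Ta_\lambda)=e^\lambda$. The remaining assertions follow from Theorem \ref{iso}, since $\Sa$ is linear.
\end{proof}

\end{document}
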